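\documentclass[12pt]{amsart}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}^1}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\cf}{{\mathfrak f}}
\newcommand{\co}{{\mathfrak o}}
\newcommand{\bfp}{\overline{\mathbb F}_p}
\newcommand{\bqp}{\overline{\mathbb Q}_p}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Symp}{Sp}

\title[Newton polygons in special families via isogenies]{Newton polygons in special families of cyclic covers via isogenies}
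\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Mantovan, Pries, and Tang proved that, apart from some supersingular cases, each Newton polygon on the Shimura variety of one of Moonen's twenty families of cyclic covers belongs to a smooth curve in the family. We give a short proof which treats all the families together and uses no list of Newton polygons and no mass formula. It yields a stronger statement: an $\bfp$-point of the Shimura variety is prime-to-$p$ isogenous to the Jacobian of a smooth curve in the family whenever it is not supersingular or $p$ is sufficiently large.

MSC2020: primary 11G18, 11G20, 14G35; secondary 11G10, 14H30, 14H40, 14K02
\end{abstract}

\maketitle

\section{Introduction}

It is not known in general which Newton polygons occur for smooth curves of genus $g$ in characteristic $p$. One source of examples is Moonen's list \cite{moonen} of the twenty families of cyclic covers of $\PP$ whose Jacobians are dense in a positive-dimensional Shimura subvariety of the Siegel moduli space $\CA_g$. For such a family, let $Z^0\subset\CA_g$ be the locus of Jacobians of its smooth members, and let $Z$ be the closure of $Z^0$. By the work of Viehmann and Wedhorn \cite{VW}, the Newton polygons on $Z$ are those prescribed by the Kottwitz set; they are listed in \cite[Section 6]{LMPT}. The difficulty is that a polygon might occur only on $Z-Z^0$, whose points are Jacobians of singular curves. Li, Mantovan, Pries, and Tang rule this out as follows.

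\begin{theorem}[{\cite[Theorems 1.1 and 5.11]{LMPT}}]\label{Tnewton}
Fix one of Moonen's families, consisting of covers of degree $m$, and a prime $p\nmid m$. A Newton polygon $\nu$ which occurs on $Z$ in characteristic $p$ is the Newton polygon of a smooth curve in the family in each of the following cases:
\begin{enumerate}
\item $\nu$ is not supersingular;
\item the family has dimension one and $p$ is sufficiently large.
\end{enumerate}
\end{theorem}

For (1), their proof computes the Newton polygons and the degenerations of compact type for each family and each class of $p$ modulo $m$. It compares the two lists, and then applies the density of the $\mu$-ordinary locus and the de Jong--Oort purity theorem. For (2), it shows that the number of components of the basic locus grows with $p$, by means of Rapoport--Zink uniformization, Deligne--Lusztig varieties, and a mass formula.

The same authors later extended (2) to the families of higher dimension, building on Theorem \ref{Tnewton} \cite[Corollary 7.2]{LMPT2}. Streng \cite{streng} gave explicit supersingular curves in the five families concerned, with no lower bound on $p$. Some cases of Theorem \ref{Tnewton} also have other proofs. Cavalieri and Pries \cite{CP} use intersection theory to count the non-ordinary curves in the one-dimensional families when the generic curve is ordinary. Blache \cite{blache} obtains the $\mu$-ordinary polygon for every monodromy datum from character sums. We know of no other proof of the whole theorem.

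In this paper, we work with isogeny classes in place of Newton strata, and deduce Theorem \ref{Tnewton} from the following result.

\begin{theorem}[See Section \ref{Sconclusion}]\label{Tisog}
Fix one of Moonen's families, consisting of covers of degree $m$. There is a constant $p_0$ with the following property. Let $p\nmid m$ and $A\in Z(\bfp)$. If $A$ is not supersingular, or if $p>p_0$, then there is an isogeny of degree prime to $p$ from $A$ to the Jacobian of a smooth curve in the family.
\end{theorem}

This also recovers the extension in \cite{LMPT2}. Since the isogeny has degree prime to $p$, the smooth curve has the same $p$-divisible group and Ekedahl--Oort type as $A$. As in \cite{LMPT}, the bound on $p$ is not made explicit.

The proof has two parts. Over $\CC$, every isogeny class on $Z$ is dense, so it meets $Z^0$. By Chevalley's theorem, the latter property persists in all but finitely many characteristics. For an arbitrary $p$, a point $A$ of $Z-Z^0$ is a product, so it has an automorphism $(1,-1)$. If $A$ is not supersingular, we change its $\ell$-adic Tate lattice so that this automorphism is lost and no new one is gained. After finitely many such steps, we reach $Z^0$.

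The only input about Shimura varieties is their complex uniformization. We also use real and strong approximation, and standard facts about abelian varieties and admissible covers. Two of the underlying ideas are well known: complex Hecke orbits are dense (see e.g.\ \cite{MO}), and non-supersingular points have infinite $\ell$-power Hecke orbits in $\CA_g$, as shown by Chai \cite[Proposition 1]{chai}. The end of the proof of Lemma \ref{Lss} is a uniform version of the indecomposability check in \cite[Section 5.2]{LMPT}.

\subsection*{Organization of the paper}
Section \ref{Sbackground} fixes notation and states the facts we use about covers and abelian varieties. Section \ref{Sshimura} describes the complex points of $Z$. The proofs are in Section \ref{Ssmooth}. For reference, Section \ref{Stable} reproduces the signatures of the twenty families.

\section{Notation and background}\label{Sbackground}

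Throughout, $p$ is a prime not dividing $m$ and $k=\bfp$. We fix an isomorphism $\bqp\simeq\CC$. It identifies $\mu_m=\mu_m(\CC)$ with the $m$-th roots of unity in $k$ and in the Witt ring $W(k)$.

\subsection{Families of cyclic covers}

A \emph{monodromy datum} $(m,N,a)$ consists of integers $m\ge 2$ and $N\ge3$ and non-zero classes $a(1),\dots,a(N)$ which generate $\ZZ/m\ZZ$ and have sum zero. Let $U\subset{\mathbb A}^N_{\ZZ[1/m]}$ be the open subscheme where the coordinates are distinct. For $t\in U$, let $C_t$ be the smooth projective model of
\[y^m=\prod_{i=1}^N(x-t(i))^{a(i)},\]
on which $\mu_m$ acts by scaling $y$. Let $J_t$ be its principally polarized Jacobian. We write $Z^0$ for the image of $t\mapsto J_t$ in $\CA_g$ and $Z$ for its closure, both over $\ZZ[1/m]$.

For $j\in\ZZ/m\ZZ$, let $\cf(j)$ be the multiplicity of the character $\zeta\mapsto\zeta^j$ in $H^0(C_t,\Omega^1)$. The function $\cf$ is the \emph{signature}. We have $\cf(0)=0$ and, by the Chevalley--Weil formula \cite[Lemma 2.7]{moonen},
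\begin{equation}\label{ECW}
\cf(j)=-1+\sum_{i=1}^N\Big\langle\frac{-ja(i)}{m}\Big\rangle\qquad(j\neq0),
\end{equation}
where $\langle\cdot\rangle$ is the fractional part. In particular, each faithful character occurs in $H^1(C_t)$ with multiplicity $\cf(j)+\cf(-j)=N-2$.

\subsection{Admissible covers}\label{Sadm}

In an admissible $\mu_m$-cover $Y\to X$, the curve $Y$ is connected and nodal, and $X=Y/\mu_m$ is a stable $N$-pointed curve of genus $0$. The nodes of $Y$ are the points above the nodes of $X$, and the action is free away from these and the marked fibers. The stack of such covers with inertia type $a$ is smooth and proper over $\ZZ[1/m,\zeta_m]$, and the covers $C_t\to\PP$ form a dense open substack \cite[Sections 3--4]{ACV}, \cite[Lemma 2.2]{AP}. The Torelli morphism is proper on the locus where the dual graph of $Y$ is a tree. Consequently:

\begin{enumerate}
\item[(C)] Each $A\in Z(k)$ equals $\Jac(Y)$ for an admissible cover $Y\to X$ such that the dual graph of $Y$ is a tree. This cover is the reduction of $C_t\to\PP$ for some $t\in U(\bqp)$. If $A\notin Z^0(k)$, then $X$ is singular.
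\end{enumerate}

Given $A\in Z(k)$, we always choose such $Y$ and $t$. Then $\mu_m$ acts on $A$, and $A$ is the reduction of $J_t$, compatibly with this action.

\subsection{Tate modules and Newton polygons}\label{Sav}

Let $A$ be a principally polarized abelian variety over $k$. The group $\Aut(A)$ of automorphisms preserving the polarization is finite. Choose a finite field $\FF_q$ over which $A$, its polarization, and all its endomorphisms are defined, and let $\pi$ be the $q$-Frobenius endomorphism. For a prime $\ell\ne p$, let $T_\ell A$ be the Tate module and $V_\ell A=T_\ell A\otimes\QQ$. Let $M(A)=H^1_{\rm cris}(A/W(k))$, with its semilinear Frobenius $F$. The \emph{Newton polygon} of $A$ is the multiset of slopes of $F$. It is an isogeny invariant, and $A$ is \emph{supersingular} if all the slopes are $1/2$. We recall the following from \cite[Sections 19--21]{mumford} and \cite[Chapter V]{demazure}.

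\begin{enumerate}
\item[(A1)] The element $\pi$ is central in $\End(A)$. It acts invertibly on $T_\ell A$ and semisimply on $V_\ell A$, and it multiplies the Weil pairing by $q$.
\item[(A2)] The algebra $\End(A)\otimes\QQ_\ell$ acts faithfully on $V_\ell A$. An element of $\End(A)[1/\ell]$ lies in $\End(A)$ if and only if it preserves $T_\ell A$.
\item[(A3)] An endomorphism has the same characteristic polynomial on $M(A)$ and on every $V_\ell A$, and this polynomial has integer coefficients.
\end{enumerate}

Suppose $\mu_m$ acts on $A$. For $d\mid m$, let $A^{(d)}$ be the largest abelian subvariety on which $\QQ[\mu_m]$ acts through its factor $K_d=\QQ(\zeta_d)$. By (A3), all characters of order $d$ occur with the same multiplicity in $M(A)$ and in $V_\ell A\otimes\overline{\QQ}_\ell$. This multiplicity is positive exactly when $A^{(d)}\ne0$.

Now let $A\in Z(k)$, and decompose $M=M(A)$ into eigenspaces $M_j$ for $j\in\ZZ/m\ZZ$. Then $M_j$ has rank $\cf(j)+\cf(-j)$ and $FM_j\subset M_{pj}$. Since $pM\subset FM$ and the kernel of $F$ on $M/pM$ is $H^0(A,\Omega^1)$,
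\begin{equation}\label{Ecoker}
M_{pj}/FM_j\simeq k^{\cf(j)}.
\end{equation}
For an orbit $\co$ of multiplication by $p$ on $\ZZ/m\ZZ$, the sum $M_\co=\bigoplus_{j\in\co}M_j$ is stable under $F$. Its slopes are the valuations of the eigenvalues of $\pi$ on any one $M_j$ with $j\in\co$, normalized so that $q$ has valuation $1$. The polarization pairs the slope $\lambda$ of $M_\co$ with the slope $1-\lambda$ of $M_{-\co}$.

\section{Shimura varieties}\label{Sshimura}

\subsection{Special families}

Fix any $t\in U(\CC)$. Let $\Lambda=H_1(C_t,\ZZ)$, with intersection form $\Psi$, and let $V=\Lambda\otimes\QQ$. Give $V_\RR$ the complex structure for which $J_t=V_\RR/\Lambda$. Let $H$ be the centralizer of $\mu_m$ in $\Symp(V,\Psi)$. For $\gamma\in H(\RR)$, the torus $V_\RR/\gamma\Lambda$ is principally polarized by $\Psi$. These abelian varieties are the points of an irreducible PEL-type Shimura subvariety of $\CA_{g,\CC}$ containing $Z_\CC$. The family is \emph{special} if this subvariety equals $Z_\CC$. This holds for the twenty families $M[1],\dots,M[20]$ of \cite[Table 1]{moonen}, because both varieties have dimension $N-3$ \cite[Section 3]{moonen}.

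From now on, $(m,N,a)$ is one of these twenty data. The only further information we need about them is that there is a class $j_0\in\ZZ/m\ZZ$, whose order we denote by $d$, such that:

\begin{enumerate}
\item[(S1)] $\cf(j)\cf(-j)\neq0$ if and only if $j=\pm j_0$;
\item[(S2)] if $m>2$, then $\cf(j_0)=1$;
\item[(S3)] $d$ divides no $a(i)$, and if $d>2$, then $(\ZZ/m\ZZ)^*\to(\ZZ/d\ZZ)^*$ is bijective.
\end{enumerate}

These conditions do not involve $p$ and are visible in Moonen's table; see Section \ref{Stable}. In seventeen families $j_0=-1$ and $d=m$, so (S3) is automatic. For $M[7]$, $M[12]$, and $M[13]$, the pair $(j_0,d)$ is $(2,2)$, $(3,2)$, and $(2,3)$ respectively.

\subsection{Approximation}

The decomposition $\QQ[\mu_m]=\prod_{e\mid m}K_e$ gives an orthogonal decomposition $V=\bigoplus V^{(e)}$ and a product decomposition $H=\prod H^{(e)}$. Let $G$ be the derived group of $H^{(d)}$. It is a symplectic group if $d=2$. Otherwise it is the special unitary group of a hermitian form over $K_d$, viewed as a group over $\QQ$, and this form is indefinite at one place by (S1). In both cases $G$ is simply connected and almost $\QQ$-simple, and $G(\RR)$ is not compact. For such a group, the real and strong approximation theorems \cite[Theorems 7.7 and 7.12]{PR} state that
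\begin{equation}\label{Eapprox}
G(\QQ)\text{ is dense in }G(\RR),\qquad G(\QQ)\text{ is dense in }G({\mathbb A}_f),
\end{equation}
where ${\mathbb A}_f$ is the ring of finite adeles.

The group $H(\RR)$ is generated by its normal subgroup $G(\RR)$, its center, and the groups $H^{(e)}(\RR)$ for $e\neq d$. The center acts $\CC$-linearly on $V_\RR$. So does $H^{(e)}(\RR)$ for $e\ne d$, because by (S1) the complex structure is scalar on each $\mu_m$-eigenspace of $V^{(e)}\otimes\CC$. These elements do not change the isomorphism class of $V_\RR/\gamma\Lambda$. Hence
\begin{equation}\label{Eunif}
Z(\CC)=\{V_\RR/\gamma\Lambda\mid\gamma\in G(\RR)\}.
\end{equation}

\section{Newton polygons of smooth curves}\label{Ssmooth}

We treat large primes in Section \ref{Slarge}. Sections \ref{Ssing} and \ref{Sremove}, which are independent of it, treat non-supersingular points for every $p\nmid m$.

\subsection{Large primes}\label{Slarge}

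\begin{proposition}\label{Plarge}
For all but finitely many $p$, every $A\in Z(\bfp)$ admits an isogeny of degree prime to $p$ to some $J_t$ with $t\in U(\bfp)$.
\end{proposition}

\begin{proof}
For $n\geq1$, consider triples $(A,t,\varphi)$, where $A\in Z$, $t\in U$, and $\varphi:A\to J_t$ is an isogeny which pulls back the polarization of $J_t$ to $n$ times that of $A$. Then $\deg\varphi=n^g$. The graphs of these isogenies have a fixed Hilbert polynomial, so the triples form a stack of finite type over $Z\times U$. By Chevalley's theorem, its image $I_n$ in $Z$ is constructible.

The sets $I_n$ cover the points of characteristic $0$. Indeed, such a point is represented by some $V_\RR/\gamma\Lambda$ as in \eqref{Eunif}. The map $G(\RR)\to Z(\CC)$ is continuous and surjective, and $Z^0(\CC)$ has non-empty interior. By \eqref{Eapprox}, there is $\delta\in G(\QQ)$ with $V_\RR/\gamma\delta\Lambda\in Z^0(\CC)$. Choose $r\ge1$ with $r\Lambda\subset\delta\Lambda$. Multiplication by $r$ is an isogeny $V_\RR/\gamma\Lambda\to V_\RR/\gamma\delta\Lambda$, which shows that the point lies in $I_{r^2}$.

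Thus the sets $I_n$ and the fibers $Z_{\FF_p}$ form a constructible cover of the noetherian stack $Z$. Finitely many of them cover $Z$, by noetherian induction: a constructible set containing the generic point of an irreducible closed set contains a dense open part of it. So there are $n_1,\dots,n_h$ such that $Z_{\FF_p}\subset I_{n_1}\cup\dots\cup I_{n_h}$ for almost all $p$. It remains to discard the primes dividing $n_1\cdots n_h$.
\end{proof}

\subsection{Jacobians of singular curves}\label{Ssing}

\begin{lemma}\label{Lsplit}
Let $A\in Z(k)-Z^0(k)$. Then $A=A_+\times A_-$, as a principally polarized abelian variety with $\mu_m$-action, where $A_+^{(d)}\neq0$ and $A_-^{(d)}\ne0$.
\end{lemma}

\begin{proof}
With $Y\to X$ as in (C), we have $A=\prod_i\Jac(Y_i)$, where $Y_i$ is the smooth, possibly disconnected, curve above the component $X_i$ of $X$. There are at least two factors, so it suffices to show that each $\Jac(Y_i)^{(d)}$ is non-zero.

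Consider the cyclic cover $Y'=Y/\mu_{m/d}\to X$ of degree $d$. The dual graph of $Y'$ is a tree, being the quotient of a tree by a finite group. By (S3), the cover is branched at each marked point. It is also branched at each node of $X$. If not, removing the $d$ points above that node would cut $Y'$ into $d+1$ connected pieces. But each side of the node contains a marked point, so there are at most $d/2$ pieces above each side.

Since $X$ is stable, $Y_i/\mu_{m/d}\to X_i$ therefore has at least three branch points. By \eqref{ECW}, applied to a connected component, the characters of order $d$ occur in $H^1(Y_i/\mu_{m/d})$, hence in $H^1(Y_i)$.
\end{proof}

\begin{lemma}\label{Lss}
Let $A\in Z(k)-Z^0(k)$. If $\pi^2$ acts on $A^{(d)}$ as an element of $K_d$, then $A$ is supersingular.
\end{lemma}

\begin{proof}
Each non-zero $M_\co$ has a single slope. If $\co$ contains $j_0$ or $-j_0$, this is because $\pi^2$ is scalar on $M_{j_0}$ and on $M_{-j_0}$. For the other orbits, (S1) and \eqref{Ecoker} show that each $F:M_j\to M_{pj}$ is a bijection or $p$ times a bijection. If $\co=-\co$, the single slope must be $1/2$. So it suffices to prove that $-1$ is a power of $p$ modulo $m$.

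Suppose it is not. Then $m>2$, so $\cf(j_0)=1$ by (S2). Also $d>2$, since otherwise $A^{(d)}$ would have dimension $\cf(j_0)=1$, contrary to Lemma \ref{Lsplit}. By (S3), the orbit $\co$ of $j_0$ does not contain $-j_0$. Let $n$ be the common rank of the $M_j$ for $j\in\co$. By (S1), $\cf(j)\in\{0,n\}$ for all $j\in\co$ other than $j_0$, so
\[b:=\sum_{j\in\co}\cf(j)\equiv1\bmod n.\]
By \eqref{Ecoker}, the determinant of $F^{\#\co}$ on $M_{j_0}$ has $p$-adic valuation $b$. Thus the single slope of this operator is $b/n$. By Lemma \ref{Lsplit}, the stable summand $M(A_+)_{j_0}$ has rank $n'$ with $0<n'<n$. The determinant on this summand then has valuation $n'b/n$, which is not an integer. This is a contradiction.
\end{proof}

\subsection{Removing an automorphism}\label{Sremove}

\begin{proposition}\label{Premove}
Suppose $A\in Z(k)-Z^0(k)$ is not supersingular. Then $A$ is prime-to-$p$ isogenous to some $A'\in Z(k)$ with $\#\Aut(A')<\#\Aut(A)$.
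\end{proposition}

\begin{proof}
Let $s=(1,-1)\in\Aut(A)$ be the involution given by Lemma \ref{Lsplit}. Write $A$ as the reduction of $J_t$, as in (C), and use this $t\in U(\bqp)=U(\CC)$ to define $\Lambda$ and $G$ in Section \ref{Sshimura}.

Infinitely many primes split completely in the number field generated by $\zeta_m$ and the eigenvalues of $\pi$. Choose such a prime $\ell\neq p$ which is coprime to all non-zero differences $\alpha^2-\beta^2$, where $\alpha,\beta$ are eigenvalues of $\pi$. Specialization identifies $T:=T_\ell A$ with $\Lambda\otimes\ZZ_\ell$ and the Weil pairing with $\Psi$. The proof is in three steps.

\smallskip
\emph{Step 1: a unipotent element $u\in G(\QQ_\ell)$.}
By (A1) and the choice of $\ell$, the space $V_\ell A$ has a basis of common eigenvectors for $\mu_m$, $s$, and $\pi$. By Lemma \ref{Lss} and (A2), $\pi^2$ does not act on $V_\ell A^{(d)}$ as an element of $K_d\otimes\QQ_\ell$. In other words, $\pi^2$ is not scalar on the $\chi$-eigenspace, for some character $\chi:\mu_m\to\QQ_\ell^*$ of order $d$. By Lemma \ref{Lsplit}, both eigenvalues of $s$ occur on this eigenspace. It therefore contains basis vectors $v,v'$ with
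\[sv=v,\quad sv'=-v',\quad \pi v=\alpha v,\quad\pi v'=\beta v',\quad\alpha^2\ne\beta^2.\]
Set $c=\alpha/\beta\in\ZZ_\ell^*$. By the choice of $\ell$, both $1-c$ and $1-c^2$ are units.

Let $w$ be the vector corresponding to $v'$ in the $\Psi$-dual basis. Then $\Psi(v,w)=0$, and $\mu_m$, $s$, $\pi$ act on $w$ by $\chi^{-1}$, $-1$, $q/\beta$ respectively. In particular, $v$ and $w$ are linearly independent. Define a non-zero operator $R$ on $V_\ell A$ by
\[R(z)=\Psi(z,v)\,w+\Psi(z,w)\,v.\]
The formula shows that $\Psi(Rz,z')=-\Psi(z,Rz')$, that $R$ commutes with $\mu_m$, and that
\begin{equation}\label{ER}
R^2=0,\qquad sRs^{-1}=-R,\qquad \pi R\pi^{-1}=cR.
\end{equation}
After rescaling $v$, we may assume that $2R\notin\End(T)$. The Eichler transformation $u=1+R$ is symplectic and unipotent, commutes with $\mu_m$, and is the identity on $V^{(e)}\otimes\QQ_\ell$ for $e\ne d$. Hence $u\in G(\QQ_\ell)$.

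\smallskip
\emph{Step 2: the lattice $uT$.}
The involution $s$ does not preserve $uT$, because
\[u^{-1}su=(1-2R)s\notin\End(T).\]
On the other hand, every $x\in\End(A)[1/\ell]$ which preserves $uT$ also preserves $T$. To see this, let $\theta$ denote conjugation by $\pi$, which preserves $\End(T)$ and fixes $x$ by (A1). By \eqref{ER}, $\theta$ multiplies the three terms of
\[u^{-1}xu=x+(xR-Rx)-RxR\in\End(T)\]
by $1$, $c$, and $c^2$ respectively. Applying $(\theta-c)(\theta-c^2)$ gives $(1-c)(1-c^2)x\in\End(T)$, so $x\in\End(T)$.

\smallskip
\emph{Step 3: the point $A'$.}
By strong approximation \eqref{Eapprox}, there is $\gamma\in G(\QQ)$ such that $\gamma\Lambda$ has completion $uT$ at $\ell$ and agrees with $\Lambda$ at every other prime. By \eqref{Eunif}, $J'=V_\RR/\gamma\Lambda$ is a point of $Z(\CC)=Z(\bqp)$. The identity of $V_\RR$ defines an $\ell$-power quasi-isogeny $J'\to J_t$ which respects the polarizations. Since $J_t$ has good reduction, so does $J'$. Its reduction $A'$ lies in $Z(k)$, because $Z$ is closed in $\CA_g$.

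The quasi-isogeny specializes to an $\ell$-power quasi-isogeny $A'\to A$ which respects the polarizations and carries $T_\ell A'$ onto $uT$. It identifies each element of $\Aut(A')$ with an element of $\End(A)[1/\ell]$ preserving both the polarization and $uT$. By Step 2 and (A2), this makes $\Aut(A')$ a subgroup of $\Aut(A)$ which does not contain $s$.
\end{proof}

\subsection{Conclusion}\label{Sconclusion}

\begin{proof}[Proof of Theorem \ref{Tisog}]
Proposition \ref{Plarge} provides $p_0$. Now let $p\nmid m$ be arbitrary, and suppose $A\in Z(k)$ is not supersingular. Among the points of $Z(k)$ which are prime-to-$p$ isogenous to $A$, choose one with the fewest automorphisms. By Proposition \ref{Premove}, it lies in $Z^0(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tnewton}]
The locus in $Z_k$ with Newton polygon $\nu$ is non-empty by hypothesis and is locally closed \cite[Theorem 2.3.1]{katz}, so it contains a point $A\in Z(k)$. If $\nu$ is not supersingular, or if $p>p_0$, then Theorem \ref{Tisog} gives a smooth curve in the family whose Jacobian is isogenous to $A$. This curve has Newton polygon $\nu$.
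\end{proof}

\begin{remark}
Some condition on $p$ is necessary in the supersingular case, as a classical genus $2$ family shows (compare \cite{IKO}). The smooth curves of $M[4]$ are $y^4=x(x-1)^2(x-t)^2$, or equivalently $y^2=z(z^2-1)(z^2-t)$, with $t\ne0,1$. For $p=3$, the Cartier--Manin matrix $\left(\begin{smallmatrix}0&t\\1&0\end{smallmatrix}\right)$ is invertible, so all these curves are ordinary. However, joining the covers of inertia types $(1,2,1)$ and $(3,2,3)$ gives the point $E\times E$ of $Z$, where $E:y^2=x^3-x$ is supersingular.
\end{remark}

\section{Table of signatures}\label{Stable}

The data below are from \cite[Table 1]{moonen} and can be recomputed from \eqref{ECW}. The signature is written as $(\cf(1),\dots,\cf(m-1))$, with $\cf(j_0)$ underlined.

\begin{center}
\footnotesize
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
label & $m$ & $a$ & $\cf$ & label & $m$ & $a$ & $\cf$\\
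\hline
$M[1]$ & 2 & (1,1,1,1) & (\underline{1}) & $M[11]$ & 5 & (1,3,3,3) & (1,2,0,\underline{1})\\
$M[2]$ & 2 & (1,1,1,1,1,1) & (\underline{2}) & $M[12]$ & 6 & (1,1,1,3) & (2,1,\underline{1},0,0)\\
$M[3]$ & 3 & (1,1,2,2) & (1,\underline{1}) & $M[13]$ & 6 & (1,1,2,2) & (2,\underline{1},0,1,0)\\
$M[4]$ & 4 & (1,2,2,3) & (1,0,\underline{1}) & $M[14]$ & 6 & (2,2,2,3,3) & (2,0,0,1,\underline{1})\\
$M[5]$ & 6 & (2,3,3,4) & (1,0,0,0,\underline{1}) & $M[15]$ & 8 & (2,4,5,5) & (1,1,0,0,2,0,\underline{1})\\
$M[6]$ & 3 & (1,1,1,1,2) & (2,\underline{1}) & $M[16]$ & 5 & (2,2,2,2,2) & (2,0,3,\underline{1})\\
$M[7]$ & 4 & (1,1,1,1) & (2,\underline{1},0) & $M[17]$ & 7 & (2,4,4,4) & (1,2,0,2,0,\underline{1})\\
$M[8]$ & 4 & (1,1,2,2,2) & (2,0,\underline{1}) & $M[18]$ & 10 & (3,5,6,6) & (1,1,0,1,0,0,2,0,\underline{1})\\
$M[9]$ & 6 & (1,3,4,4) & (1,1,0,0,\underline{1}) & $M[19]$ & 9 & (3,5,5,5) & (1,2,0,2,0,1,0,\underline{1})\\
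$M[10]$ & 3 & (1,1,1,1,1,1) & (3,\underline{1}) & $M[20]$ & 12 & (4,6,7,7) & (1,1,0,1,0,0,2,0,1,0,\underline{1})\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{ACV} D. Abramovich, A. Corti, and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem{AP} J. Achter and R. Pries, \emph{The integral monodromy of hyperelliptic and trielliptic curves}, Math. Ann. \textbf{338} (2007), 187--206.

\bibitem{blache} R. Blache, \emph{Generic ordinarity for abelian coverings of the projective line}, arXiv:2607.21033.

\bibitem{CP} R. Cavalieri and R. Pries, \emph{Mass formula for non-ordinary curves in one dimensional families}, arXiv:2308.14891.

\bibitem{chai} C.-L. Chai, \emph{Every ordinary symplectic isogeny class in positive characteristic is dense in the moduli}, Invent. Math. \textbf{121} (1995), 439--479.

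\bibitem{demazure} M. Demazure, \emph{Lectures on $p$-divisible groups}, Lecture Notes in Math., vol. 302, Springer, 1972.

\bibitem{IKO} T. Ibukiyama, T. Katsura, and F. Oort, \emph{Supersingular curves of genus two and class numbers}, Compositio Math. \textbf{57} (1986), 127--152.

\bibitem{katz} N. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979), 113--163.

\bibitem{LMPT} W. Li, E. Mantovan, R. Pries, and Y. Tang, \emph{Newton polygons arising from special families of cyclic covers of the projective line}, Res. Number Theory \textbf{5} (2019), Paper No. 12; arXiv:1805.06914.

\bibitem{LMPT2} W. Li, E. Mantovan, R. Pries, and Y. Tang, \emph{Newton polygon stratification of the Torelli locus in PEL-type Shimura varieties}, arXiv:1811.00604.

\bibitem{moonen} B. Moonen, \emph{Special subvarieties arising from families of cyclic covers of the projective line}, Doc. Math. \textbf{15} (2010), 793--819.

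\bibitem{MO} B. Moonen and F. Oort, \emph{The Torelli locus and special subvarieties}, Handbook of moduli, Vol. II, Int. Press, 2013; arXiv:1112.0933.

\bibitem{mumford} D. Mumford, \emph{Abelian varieties}, 2nd ed., Oxford University Press, 1974.

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{streng} M. Streng, \emph{Explicit supersingular cyclic curves}, arXiv:2501.14902.

\bibitem{VW} E. Viehmann and T. Wedhorn, \emph{Ekedahl--Oort and Newton strata for Shimura varieties of PEL type}, Math. Ann. \textbf{356} (2013), 1493--1550.

\end{thebibliography}

\end{document}
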